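\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\S}{\mathscr{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\overline{u}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\vspace{0.5em}\noindent\textit{#1}}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{remark}[thm]{REMARK}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{definition}[thm]{DEFINITION}
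\newtheorem{proposition}[thm]{PROPOSITION}

\title[Controlling a spray through the fluid]{Global controllability of the Vlasov-Navier-Stokes system by a localised force on the fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closure of the reachable set of the Vlasov-Navier-Stokes system on $\T^d$, $d\geq2$, when the only control is a force applied to the fluid in an arbitrary open set. From any smooth datum and in any time, the fluid can be brought near any solenoidal field and, simultaneously, the particles near any distribution allowed by Liouville's theorem. The flow of the particles in phase space can itself be prescribed approximately in $\C^k$, independently for each particle size in a polydisperse spray. Moreover, a compactly supported spray can be gathered in the control region, with the fluid exactly at rest, if and only if topology permits it. The proofs combine the return method with Lie bracket computations in phase space.
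\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Vlasov-Navier-Stokes system is a standard model for a spray of small particles carried by a viscous incompressible fluid. The natural way to act on such a spray is to stir the fluid, which the particles follow, with some delay, through the drag force. This article describes what can be achieved when the stirring is confined to a small region.

Let $d\geq 2$, $\T^d:=\R^d/\Z^d$ and $\M:=\T^d\times\R^d$. Throughout, $\omega\subset\T^d$ is an arbitrary non-empty open set. We study
\begin{equation}\label{eq:VNS}
\left\{\begin{array}{ll}
\partial_t f+v\cdot\nabla_x f+\div_v[(u-v)f]=0, & \textrm{in }(0,T)\times\M,\\
\partial_t u+u\cdot\nabla u-\Delta u+\nabla p=j_f-\rho_f u+h, & \textrm{in }(0,T)\times\T^d,\\
\div u=0, & \textrm{in }(0,T)\times\T^d,\\
(f,u)|_{t=0}=(f_0,u_0),
\end{array}\right.
\end{equation}
where $\rho_f:=\int f\ud v$, $j_f:=\int vf\ud v$, and the control $h$ is supported in $\omega$. The kinetic equation contains no control.

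\subsection{Main results}

\subsubsection{Smooth solutions}
Let $\S$ be the space of smooth functions on $\M$ which decay rapidly in $v$ together with all their derivatives, and let $\C^\infty_\sigma$ be the space of smooth divergence-free fields on $\T^d$.

\begin{definition}\label{def:solution}
A state is a pair $(f,u)\in\S\times\C^\infty_\sigma$. A control is a field $h\in\C^\infty([0,T]\times\T^d;\R^d)$ with $\supp h\subset[0,T]\times\omega$. A solution is a pair $(f,u)\in\C^\infty([0,T];\S\times\C^\infty_\sigma)$ satisfying \eqref{eq:VNS} for some pressure $p$.
\end{definition}

The initial state and the control determine the solution uniquely (see Appendix \ref{sec:Cauchy}). Its existence up to time $T$ is part of each controllability statement below.

\subsubsection{The controllability problem}
The particles move along the flow $\Phi_t$ of $\dot X=V$, $\dot V=u(t,X)-V$. This flow multiplies volumes by $e^{-dt}$, and $f(t)\circ\Phi_t=e^{dt}f_0$. Hence, whatever the control, $f_1=f(T)$ satisfies
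\begin{equation}\label{eq:Liouville}
\big|\{f_1>\lambda\}\big|=e^{-dT}\,\big|\{f_0>e^{-dT}\lambda\}\big|,\qquad\forall\lambda>0.
\end{equation}
Our first result says that, up to an arbitrarily small error, there is no other constraint.

\begin{thm}\label{thm:main}
Let $T>0$, $1\leq q<\infty$, $m\geq0$, and let $(f_0,u_0)$ be a state with $f_0\geq0$. Let $f_1\in L^q(\M)$ be non-negative and let $u_1\in H^m(\T^d;\R^d)$ be divergence-free. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is a control $h\in\C^\infty_c((0,T)\times\omega)$ such that the solution of \eqref{eq:VNS} exists on $[0,T]$ and
\[
\|f(T)-f_1\|_{L^q}+\|u(T)-u_1\|_{H^m}<\delta .
\]
\item[(ii)] Condition \eqref{eq:Liouville} holds.
\end{enumerate}
\end{thm}

\begin{remark}
In particular, $\rho_f(T)$ can be brought arbitrarily close in $L^1$ to any non-negative density with the right mass. Indeed, let $\theta$ be a probability density on $\T^d$, let $g^*$ be the decreasing rearrangement on $(0,\infty)$ of $e^{dT}f_0(x,e^Tv)$, and let $c_d$ be the volume of the unit ball. Then $f_1:=g^*(c_d|v|^d/\theta(x))$ satisfies \eqref{eq:Liouville}, and $\rho_{f_1}=\theta\int f_0$.
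\end{remark}

Theorem \ref{thm:main} follows from a stronger statement on the flow $\Phi_T$, which we prove for sprays containing particles of different sizes. A size is labelled by its inverse relaxation time $\kappa$. Let $I\subset(0,\infty)$ be a non-empty compact set and let $\mu$ be a finite positive measure on $I$. The polydisperse system for $f(t,\kappa,x,v)$ is
\begin{equation}\label{eq:poly}
\left\{\begin{array}{l}
\partial_t f+v\cdot\nabla_x f+\kappa\div_v[(u-v)f]=0,\\
\partial_t u+u\cdot\nabla u-\Delta u+\nabla p=j_f-\rho_fu+h,\qquad\div u=0,\\
(\rho_f,j_f):=\displaystyle\int_I\int_{\R^d}\kappa\,(1,v)f\ud v\ud\mu(\kappa).
\end{array}\right.
\end{equation}
System \eqref{eq:VNS} is the case $I=\{1\}$, $\mu=\delta_1$. Definition \ref{def:solution} extends to \eqref{eq:poly} by requiring that $f$ depend continuously on $\kappa$. We write $\Phi^\kappa_t$ for the flow of $\dot X=V$, $\dot V=\kappa(u(t,X)-V)$, and we set
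\[
\Lambda^\kappa_t(x,v):=(x,e^{-\kappa t}v).
\]
An \emph{incompressible isotopy} is a family $(\Theta_s^\kappa)_{s\in[0,1],\kappa\in I}$ of diffeomorphisms of $\M$ which is, for each $\kappa$, the flow of a divergence-free field $Y^\kappa_s$ depending continuously on $(s,\kappa)$ in $\C^\infty(\M)$. For every solution, $(\Lambda^\kappa_{sT})^{-1}\circ\Phi^\kappa_{sT}$ is an incompressible isotopy. Thus $\Phi^\kappa_T$ always has the form $\Lambda^\kappa_T\circ\Theta^\kappa_1$. Conversely, all such maps can be approached.

\begin{thm}\label{thm:flow}
Let $T>0$, let $(f_0,u_0)$ be a state of \eqref{eq:poly}, let $u_1\in\C^\infty_\sigma$, and let $\Theta$ be an incompressible isotopy. For every integer $k$, every compact set $K\subset\M$ and every $\delta>0$, there is a control $h\in\C^\infty_c((0,T)\times\omega)$ such that the solution of \eqref{eq:poly} exists on $[0,T]$ and
\[
\sup_{\kappa\in I}\|\Phi^\kappa_T-\Lambda^\kappa_T\circ\Theta^\kappa_1\|_{\C^k(K)}+\|u(T)-u_1\|_{\C^k}<\delta .
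\]
\end{thm}

The dependence of $\Theta$ on $\kappa$ is arbitrary, so a single force on the fluid can sort the particles by size. For instance, two species which are initially mixed in a ball, with bounded velocities, can be sent to two prescribed disjoint balls (use Step 1 of Section \ref{sec:exact} to build $\Theta$).

Since mass is conserved, $f=0$ cannot be reached from a non-trivial spray. The natural substitute for null-controllability is to collect all the particles in the control region and to stop the fluid. This can be done exactly.

\begin{thm}\label{thm:exact}
Let $T>0$, let $O\subset\omega$ be open and non-empty, and let $(f_0,u_0)$ be a state of \eqref{eq:VNS} with $f_0$ compactly supported. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a control such that the solution of \eqref{eq:VNS} exists on $[0,T]$ and
\[
\supp f(T)\subset O\times\R^d,\qquad u(T)=0 .
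\]
\item[(ii)] There is a smooth path $(g_s)_{s\in[0,1]}$ of diffeomorphisms of $\M$ with $g_0=\id$ and $g_1(\supp f_0)\subset O\times\R^d$.
\end{enumerate}
\end{thm}

Condition (ii) holds for every $O$ when $\supp f_0\subset(0,1)^d\times\R^d$. It fails when $\supp f_0$ contains a torus $\T^d\times\{v_0\}$ and $O\neq\T^d$, because a map of $\T^d$ homotopic to the identity is onto.

Finally, the control of $f$ cannot be made exact with a finite loss of derivatives, even near a given trajectory.

\begin{proposition}\label{prop:negative}
Let $T>0$ and $f_0,f_*\in\S$ with $f_*\neq0$. Let $k,m\geq1$ be integers with $m<2dk/(d+1)$. There are compactly supported, volume-preserving $\C^m$ diffeomorphisms $\Theta$ of $\M$, arbitrarily close to the identity in $\C^m$, with the following property: for no $u\in\C^k([0,T]\times\T^d;\R^d)$ does the kinetic equation in \eqref{eq:VNS} carry $f_0$ to $f_*\circ\Theta$ in time $T$.
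\end{proposition}

\subsection{Previous work}

\subsubsection{The controllability of non-linear kinetic equations}
The subject began with the work of O. Glass on the Vlasov-Poisson system \cite{Glass}, extended by O. Glass and D. Han-Kwan to external fields and to the Vlasov-Maxwell system \cite{GHK1,GHK2}. I. Moyano treated the Vlasov-Stokes system \cite{MoyanoVS} and the Vlasov-Navier-Stokes system \cite{Moyano}. The latter paper is our starting point. It proves exact null-controllability in dimension two, for small data and in large time, when $\omega$ contains a closed geodesic.

In all these works the control is a source in the kinetic equation, which creates and removes particles. The reference distribution of \cite{Moyano}, which has zero density and non-zero current, even changes sign. It is pointed out in \cite[Section 8]{Moyano} that the method does not apply if the control acts on the other component. We treat this case, with no condition on the size of the data, the time, the dimension or the control region. To our knowledge, no controllability result was available for \eqref{eq:VNS} with a control on the fluid alone.

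The closest result on the kinetic side is due to B. Kazandjian, E. Pozzoli and M. Sigalotti \cite{KPS}. They study linear Liouville equations with a controlled potential. They identify the closures of Hamiltonian orbits with classes of rearrangements, and prove small-time approximate controllability for two systems, on $\R^d$ and on $\T^d$. There the forces are gradients and act directly on the particles in the whole space. Here the forces are solenoidal, they are transmitted from $\omega$ by the fluid, and the particles act back on the fluid. For the generation of groups of diffeomorphisms by simple flows, see also \cite{AK,BP,BT}.

\subsubsection{A short review on the Vlasov-Navier-Stokes system}
We refer to \cite{BGLM} for the model, including the size variable, to \cite{BDGM} for global weak solutions, and to \cite{HMM} for the large-time behaviour on the torus. For the fluid alone, global controllability on the torus goes back to J.-M. Coron, A. Fursikov and O. Imanuvilov \cite{CF,FI}. Domains with no-slip walls have recently been treated by F. Huang, Z. Liu and Y. Zhuo \cite{HLZ}. Particles without inertia are controlled in \cite{GH,Nersesyan} (passive tracers) and in \cite{MS} (the transport-Stokes system).

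\subsubsection{Obstructions to controllability}
Apart from \eqref{eq:Liouville}, there are three difficulties. First, the fast flows which give global control of the fluid also accelerate the particles, and produce a large drag outside $\omega$. Secondly, even if $u$ could be chosen freely, it would be a function of $d+1$ variables, whereas the target is a function of $2d$ variables. This is the source of Proposition \ref{prop:negative}. Thirdly, the free motion of the particles is a drift which cannot be reversed directly, and the available time is short.

\subsubsection{The return method}
The first difficulty is handled by J.-M. Coron's return method \cite{Coron96,Coron}. We use a velocity of size $1/\eps$ during a time $\eps$. The fluid then travels a distance of order one, and each fluid element visits $\omega$. The particles, because of their inertia, have no time to move. Their velocities change by the time integral of the fluid velocity, which we arrange to vanish. To leading order the drag is then a known force, which the control can compensate.

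\subsubsection{Strategy of the proof of Theorem \ref{thm:flow}}
\begin{description}
\item[Step 1] As just explained, the fluid can be reset almost instantly to any state, while the spray is left almost unchanged.
\item[Step 2] By frequent resets, we make the spray evolve as if it were immersed in a prescribed solenoidal field. This removes both the coupling and the localisation from the problem.
\item[Step 3] We show that solenoidal fields generate, in arbitrarily short time, every incompressible isotopy. The main point is that a triple bracket of shears is a linear field in $v$ with constant coefficients. Such fields allow us to speed up and to reverse the free motion.
\end{description}
Conjugating a short free flight by large impulses is a technique of small-time control used in \cite{BP,KPS}. Separating values of a parameter through the powers produced by brackets is the basic idea of ensemble control \cite{LK,ABS}.

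\subsubsection{Outline of the paper}
Section \ref{sec:char} concerns the characteristics, and Section \ref{sec:ref} the reference trajectory. Steps 1 and 2 are carried out in Section \ref{sec:fluid}, and Step 3 in Section \ref{sec:Lie}. The main results are proved in Sections \ref{sec:approx}, \ref{sec:exact} and \ref{sec:negative}, and Section \ref{sec:comments} lists open questions. The appendices contain the energy estimates and a local result for the Navier-Stokes system.

\subsubsection{Notation and functional framework}
We write $z=(x,v)$. The Jacobian matrix of $a$ is $Da$, and $[Y,W]:=(DW)Y-(DY)W$. The elementary matrices are $E_{ij}=e_i\otimes e_j$, where $(a\otimes b)w:=(b\cdot w)a$. The Leray projector is $\PP$; it preserves constants. The letter $p$ denotes a periodic pressure which may change from line to line. We set
\[
|f|_m:=\sup_{\kappa\in I}\Big(\sum_{|\alpha|\leq m}\|\langle v\rangle^{d+1}\partial^\alpha_{x,v}f(\kappa,\cdot)\|_{L^2(\M)}^2\Big)^{1/2},\qquad\langle v\rangle:=(1+|v|^2)^{1/2}.
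\]
Maps and vector fields on $\M$ are smooth and may depend continuously on $\kappa$, which we usually omit. They are composed and bracketed for each $\kappa$ separately. Convergence is understood for the seminorms
\[
\|G\|_{k,K}:=\sup_{\kappa\in I}\|G^\kappa\|_{\C^k(K)},\qquad K\subset\M\textrm{ compact},
\]
differences of maps being taken in the flat group $\M$. This topology is metrisable, and composition is continuous. The flow of a complete field $Y$ is $e^{sY}$.

\section{Some remarks on the characteristic equations}\label{sec:char}

Up to the end of Section \ref{sec:proofflow} we work with \eqref{eq:poly}. For smooth $u$, the flow $\Phi_t$ is globally defined, its derivatives in $z$ are bounded, and
\begin{equation}\label{eq:transport}
\det D\Phi_t=e^{-d\kappa t},\qquad f(t)\circ\Phi_t=e^{d\kappa t}f_0 .
\end{equation}
For a stationary field $a\in\C^\infty_\sigma$, we denote by $\Gamma^a_t$ the flow of
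\[
Y_a:=v\cdot\nabla_x+\kappa(a(x)-v)\cdot\nabla_v .
\]
The free flight is
\begin{equation}\label{eq:free}
\Gamma^0_t(x,v)=(x+c_tv,e^{-\kappa t}v),\qquad c_t:=\frac{1-e^{-\kappa t}}{\kappa}.
\end{equation}
We shall use the convergence of Euler's scheme in the following form.

\begin{lemma}\label{lem:Euler}
Let $(Y_s)_{s\in[0,\tau]}$ be a continuous path of vector fields whose flow $\Theta_s$ is globally defined. For every $k$ and every compact set $K$, there is a compact set $K'$ with the following property. If maps $G_{n,i}$ satisfy
\[
\max_{0\leq i<n}\Big\|G_{n,i}-\id-\frac{\tau}{n}Y_{i\tau/n}\Big\|_{k,K'}=o(1/n),
\]
then $\|G_{n,n-1}\circ\dots\circ G_{n,0}-\Theta_\tau\|_{k,K}\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $K'$ be a compact neighbourhood of $\bigcup_{s,\kappa}\Theta_s^\kappa(K)$. For $z\in K$, the $k$-jet of $\Theta_s$ at $z$ solves an ordinary differential system, made of the equation and its variational equations. The right-hand side is locally Lipschitz, uniformly in $(s,\kappa)$. By the chain rule, the $k$-jets at $z$ of the partial products follow the explicit Euler scheme for this system, with an error $o(1/n)$ at each step, as long as they stay in a fixed small neighbourhood of the exact jets. The discrete Gronwall lemma shows that they do stay there for large $n$, and gives the uniform convergence.
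\end{proof}

\section{Construction of a reference trajectory}\label{sec:ref}

Fix an open ball $B$ with $\overline B\subset\omega$. If $b$ is supported in $B$, then $\PP b$ is a potential flow outside $B$. We build from such fields a flow which takes every point through $\omega$, as in \cite{Coron96,CF,FI}. The way we concatenate loops and pull back one-forms appears in essentially this form in \cite[Lemma 7]{HLZ}.

\begin{proposition}\label{prop:ref}
There is $b\in\C^\infty_c((0,1)\times B;\R^d)$ such that the field $\ub:=\PP b$ and its flow $\varphi_\sigma$ on $\T^d$ have the following properties.
\begin{enumerate}
\item[(a)] $\varphi_1=\id$, and $\int_0^1\ub(\sigma,x)\ud\sigma=0$ for every $x\in\T^d$.
\item[(b)] There are open sets $O_1,\dots,O_N$ covering $\T^d$, and non-empty open intervals $J_i\subset(0,1)$, such that $\varphi_\sigma(O_i)\subset\omega$ for $\sigma\in J_i$.
\end{enumerate}
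\end{proposition}

\begin{proof}
\textit{Step 1.} If $x\notin\overline B$, the vectors $(\PP b)(x)$, with $b\in\C^\infty_c(B;\R^d)$, span $\R^d$.

Indeed, let $\mathcal N$ be the Green function, $\Delta\mathcal N=\delta_0-1$. Then $(\PP b)(x)=-\int D^2\mathcal N(x-y)b(y)\ud y$. If $e$ is orthogonal to all these vectors, then $\nabla(e\cdot\nabla\mathcal N)$ vanishes on $x-B$. As $\mathcal N$ is real-analytic on the connected set $\T^d\setminus\{0\}$, the function $e\cdot\nabla\mathcal N$ is constant there. Near $0$, it is the sum of a smooth function and of a non-zero multiple of $e\cdot y/|y|^d$. Hence $e=0$.

\step{Step 2.} Let $\mathcal G$ be the group generated by the flows of the stationary fields $\PP b$, $b\in\C^\infty_c(B;\R^d)$. The set $U:=\bigcup_{g\in\mathcal G}g^{-1}(\omega)$ is open, non-empty and invariant under $\mathcal G$. If $x\notin U$, then $x\notin\overline B$. By Step 1 and the inverse function theorem, the orbit of $x$ contains a neighbourhood of $x$, and this orbit does not meet $U$. So $U$ is closed, and $U=\T^d$. By compactness, finitely many sets $O_i:=g_i^{-1}(\omega)$ cover $\T^d$.

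\step{Step 3.} Each $g_i$ is the endpoint of the flow of a field $\PP b_i(\sigma)$, with $b_i$ smooth and compactly supported in any prescribed time interval: run its factors one after the other, with smooth time profiles. For $i=1,\dots,N$ in turn, we run this flow, pause during an interval $J_i$, and then run it backwards. Each such loop returns to the identity, and its velocity has zero time integral at every point. During $J_i$ we have $\varphi_\sigma=g_i$.
\end{proof}

The matrix
\[
\Omega:=D\ub-(D\ub)^\top=Db-(Db)^\top
\]
is compactly supported in $(0,1)\times B$. Since $\ub\cdot\nabla\ub=\Omega\ub+\nabla|\ub|^2/2$ and $\ub-b$ is a gradient, we have
\begin{equation}\label{eq:Euler}
\partial_\sigma\ub+\ub\cdot\nabla\ub+\nabla p=h_0:=\partial_\sigma b+\Omega\ub,\qquad \Delta\ub-\Delta b\ \textrm{ is a gradient}.
\end{equation}
The Euler system linearised around $\ub$ is exactly controllable, even with a source acting everywhere.

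\begin{lemma}\label{lem:linear}
Let $u_0,u_1\in\C^\infty_\sigma$ and $S\in\C^\infty([0,1]\times\T^d;\R^d)$. There are $h_1\in\C^\infty_c((0,1)\times\omega)$ and $w\in\C^\infty([0,1];\C^\infty_\sigma)$ such that
\begin{equation}\label{eq:linear}
\partial_\sigma w+\ub\cdot\nabla w+w\cdot\nabla\ub+\nabla p=S+h_1,\qquad w(0)=u_0,\quad w(1)=u_1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi^*W:=(D\varphi)^\top(W\circ\varphi)$ and $LW:=\partial_\sigma W+\ub\cdot\nabla W+(D\ub)^\top W$. Then $\partial_\sigma(\varphi_\sigma^*W)=\varphi^*_\sigma(LW)$, and $L$ maps gradients to gradients. Take a partition of unity $\chi_i\in\C_c^\infty(O_i)$, and functions $\beta_i\in\C_c^\infty(J_i)$ of integral one. Set
\[
\alpha:=u_1-u_0-\int_0^1\varphi_s^*S(s)\ud s,\qquad H(\sigma):=\sum_i\beta_i(\sigma)\,(\varphi_\sigma^{-1})^*(\chi_i\alpha).
\]
By (b), $H$ is compactly supported in $(0,1)\times\omega$. Define $W$ by
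\[
\varphi_\sigma^*W(\sigma)=u_0+\int_0^\sigma\varphi_s^*(S+H)(s)\ud s .
\]
Then $LW=S+H$ and $W(0)=u_0$. Since $\varphi_1=\id$, we also have $W(1)=u_1$. The field $w:=\PP W$ has the same endpoints, and $Lw-LW$ is a gradient. As $w\cdot\nabla\ub=(D\ub)^\top w+\Omega w$, we obtain \eqref{eq:linear} with $h_1:=H+\Omega w$.
\end{proof}

\section{Imposing a velocity field on the spray}\label{sec:fluid}

\subsection{Resetting the fluid}

\begin{proposition}\label{prop:reset}
Let $(f_0,u_0)$ be a state and let $u_1\in\C^\infty_\sigma$. For small $\eps>0$, there is a control $h^\eps\in\C^\infty_c((0,\eps)\times\omega)$ such that the solution of \eqref{eq:poly} exists on $[0,\eps]$ and, as $\eps\to0$,
\[
|f(\eps)-f_0|_m+\|u(\eps)-u_1\|_{H^m}\to0\ \textrm{ for every }m,\qquad\Phi_\eps\to\id .
\]
\end{proposition}

\begin{proof}
\textit{Step 1. The control.} Let $(w,h_1)$ be given by Lemma \ref{lem:linear} with $S:=-\rho_{f_0}\ub$. With $\sigma:=t/\eps$, set
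\[
h^\eps(t):=\eps^{-2}h_0(\sigma)+\eps^{-1}(h_1-\Delta b)(\sigma).
\]
Write the corresponding maximal solution as
\[
u(t)=\eps^{-1}\ub(\sigma)+w^\eps(\sigma),\qquad f(t)=F(\sigma).
\]
By \eqref{eq:Euler}, the system becomes
\begin{align*}
&\partial_\sigma F+\eps v\cdot\nabla_xF+\kappa\div_v[(\ub+\eps w^\eps-\eps v)F]=0,\\
&\partial_\sigma w^\eps+(\ub+\eps w^\eps)\cdot\nabla w^\eps+w^\eps\cdot\nabla\ub-\eps\Delta w^\eps+\nabla p=-\rho_F\ub+h_1+\eps(j_F-\rho_Fw^\eps),
\end{align*}
with initial data $(f_0,u_0)$. For $\eps=0$, the first equation is solved by
\[
F^0(\sigma,\kappa,x,v):=f_0\Big(\kappa,x,v-\kappa\int_0^\sigma\ub(s,x)\ud s\Big).
\]
We have $\rho_{F^0}=\rho_{f_0}$, so that $w$ solves the second equation for $\eps=0$. Moreover $F^0(1)=f_0$, by Proposition \ref{prop:ref}(a).

\step{Step 2. The remainder.} The differences $g:=F-F^0$ and $r:=w^\eps-w$ vanish at $\sigma=0$ and satisfy
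\begin{align*}
&\partial_\sigma g+\eps v\cdot\nabla_xg+\kappa\div_v[(\ub+\eps w^\eps-\eps v)g]=-\eps\big(v\cdot\nabla_xF^0+\kappa\div_v[(w^\eps-v)F^0]\big),\\
&\partial_\sigma r+(\ub+\eps w^\eps)\cdot\nabla r-\eps\Delta r+\nabla p\\
&\hspace{7em}=-r\cdot\nabla\ub-\rho_g\ub+\eps\big(\Delta w-w^\eps\cdot\nabla w+j_F-\rho_Fw^\eps\big).
\end{align*}
Fix $m>d/2+1$ and set $y:=|g|_m+\|r\|_{H^m}$. The functions $\ub$, $w$ and $F^0$ are smooth and do not depend on $\eps$, and $F^0$ decays rapidly in $v$. As long as $y\leq1$, Lemma \ref{lem:energy} therefore gives
\[
y(\sigma)\leq C\int_0^\sigma(y(s)+\eps)\ud s,
\]
with $C$ independent of $\eps\leq1$. For small $\eps$, Gronwall's lemma and the continuation criterion of Appendix \ref{sec:Cauchy} show that the solution exists up to $\sigma=1$ and that $y\leq C\eps$. Since $\ub(1)=0$, $w(1)=u_1$ and $F^0(1)=f_0$, this proves the first convergence.

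\step{Step 3. The flow.} In the time $\sigma$, the characteristics solve
\[
X'=\eps V,\qquad V'=\kappa\big(\ub(\sigma,X)+\eps w^\eps(\sigma,X)-\eps V\big).
\]
By Step 2, $w^\eps$ is bounded in every $\C^k(\T^d)$ as $\eps\to0$. Hence $\Phi_\eps$ converges to the time-one map of $X'=0$, $V'=\kappa\ub(\sigma,X)$. This map is the identity, by Proposition \ref{prop:ref}(a).
\end{proof}

\subsection{Tracking a stationary field}

\begin{proposition}\label{prop:track}
Let $(f_0,u_0)$ be a state, $a\in\C^\infty_\sigma$ and $\tau>0$. For all integers $k,m$, every compact set $K$ and every $\delta>0$, there is a control $h\in\C^\infty_c((0,\tau)\times\omega)$ such that the solution of \eqref{eq:poly} exists on $[0,\tau]$ and
\[
\|\Phi_\tau-\Gamma^a_\tau\|_{k,K}+\|u(\tau)-a\|_{H^m}<\delta .
\]
\end{proposition}

\begin{proof}
Fix an integer $s>\max\{m+2,k+4+d/2\}$, and let $K'$ be given by Lemma \ref{lem:Euler} for the field $Y_a$. On an interval $[t',t]$ where the control vanishes, Lemma \ref{lem:energy} gives
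\begin{align}
|f(t)|_s&\leq|f(t')|_s\exp\Big(C_0\int_{t'}^t(1+\|u\|_{H^s})\Big),\label{eq:freef}\\
\|u(t)\|_{H^s}&\leq\|u(t')\|_{H^s}+C_0\int_{t'}^t\Big(\|u\|_{H^s}^2+|f|_s(1+\|u\|_{H^s})\Big).\label{eq:freeu}
\end{align}
Set $R:=\|a\|_{H^s}+2$ and $M:=(|f_0|_s+1)e^{C_0(1+R)\tau}$. Let $n\geq2$ be so large that $C_0(R^2+M(1+R))\tau/n<1$, and set $t_i:=i\tau/n$. We define the control on $[t_i,t_{i+1}]$ by induction on $i$, maintaining the bound
\begin{equation}\label{eq:induction}
|f(t_i)|_s\leq(|f_0|_s+i/n)\,e^{C_0(1+R)t_i}.
\end{equation}

Apply Proposition \ref{prop:reset} to the state reached at time $t_i$, with target $a$. Choose the duration $\eps_i\leq\tau/n^2$ so small that
\[
|f(t_i+\eps_i)-f(t_i)|_s\leq1/n,\qquad\|u(t_i+\eps_i)-a\|_{H^s}\leq1/n,
\]
and that the flow from $t_i$ to $t_i+\eps_i$ is within $n^{-2}$ of the identity in $\|\cdot\|_{k,K'}$. Then switch the control off until $t_{i+1}$.

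During this free phase, as long as $\|u\|_{H^s}\leq R$, estimate \eqref{eq:freef} gives $|f|_s\leq M$, and then \eqref{eq:freeu} gives $\|u\|_{H^s}<R$. So the solution reaches $t_{i+1}$, and \eqref{eq:induction} holds at step $i+1$. The equation for $u$ bounds $\partial_tu$ in $H^{s-2}$ during the free phase, uniformly in $i$ and $n$. Hence
\begin{equation}\label{eq:close}
\|u(t)-a\|_{H^{s-2}}\leq C/n,\qquad t\in[t_i+\eps_i,t_{i+1}].
\end{equation}
By Sobolev embedding, the flow of the free phase is $\id+(\tau/n-\eps_i)Y_a+O(n^{-2})$ in $\C^k$ on a fixed neighbourhood of $K'$. Thus the flow from $t_i$ to $t_{i+1}$ is $\id+(\tau/n)Y_a+O(n^{-2})$ in $\|\cdot\|_{k,K'}$, uniformly in $i$. We conclude by Lemma \ref{lem:Euler} and \eqref{eq:close}, taking $n$ large.
\end{proof}

\section{Phase-space maps generated by solenoidal fields}\label{sec:Lie}

We call \emph{concatenation} a map $\Gamma^{a_N}_{\tau_N}\circ\dots\circ\Gamma^{a_1}_{\tau_1}$ with $a_j\in\C^\infty_\sigma$ and $\tau_j>0$. Its \emph{duration} is $\tau_1+\dots+\tau_N$. Let $\A$ be the set of limits of sequences of concatenations whose durations tend to zero. The set $\A$ contains the identity, is closed, and is stable under composition. A diagonal argument also gives
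\begin{equation}\label{eq:conj}
G_\tau,G'_\tau\in\A\ \textrm{ and }\ G'_\tau\circ\Gamma^0_\tau\circ G_\tau\xrightarrow[\tau\to0^+]{}G\qquad\Longrightarrow\qquad G\in\A .
\end{equation}
This section is devoted to the following result.

\begin{proposition}\label{prop:Lie}
If $\Theta$ is an incompressible isotopy, then $\Theta_1\in\A$.
\end{proposition}

\subsection{Admissible directions}
Let $\g$ be the set of vector fields $Y$ such that, for all $k$ and $K$,
\[
\inf_{G\in\A}\|G-\id-sY\|_{k,K}=o(|s|)\qquad\textrm{as }s\to0,\ s\in\R .
\]

\begin{lemma}\label{lem:rules}
The set $\g$ is a closed vector space, with the following properties.
\begin{enumerate}
\item[(a)] If $Y$ is complete and $e^{sY}\in\A$ for all $s\in\R$, then $Y\in\g$.
\item[(b)] If a continuous path $Y_s\in\g$ has a globally defined flow $\Theta_s$, then $\Theta_s\in\A$.
\item[(c)] If $Y,W\in\g$ and $Y$ is complete, then $(e^Y)_*W\in\g$ and $[Y,W]\in\g$.
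\item[(d)] The space $\g$ is invariant under push-forward by $(x,v)\mapsto(Ax,Av)$, for $A\in GL_d(\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Closedness, stability under scalar multiples and (a) follow from the definition. Sums are obtained by composing two maps of $\A$.

For (b), the path is compact, so it is covered by finitely many small balls for $\|\cdot\|_{k,K'}$ centred on it. Hence the $o(|s|)$ in the definition of $\g$ is uniform along the path. Lemma \ref{lem:Euler} then shows that $\Theta_s$ is in the closure of $\A$.

For (c), we know from (b) that $e^{\pm tY}\in\A$. Conjugating $\id+sW+o(s)$ by this map gives $(e^{tY})_*W\in\g$. Then $[Y,W]=\lim_{t\to0}t^{-1}\big((e^{-tY})_*W-W\big)$ belongs to $\g$.

Finally, the map in (d) conjugates $\Gamma^a_\tau$ to $\Gamma^{\tilde a}_\tau$, where $\tilde a(x):=Aa(A^{-1}x)$ is again in $\C^\infty_\sigma$.
\end{proof}

We say that a complex field belongs to $\g$ if its real and imaginary parts do. Rule (c) for brackets extends by bilinearity. For a vector field $a(x)$ and a matrix field $M(x)$ on $\T^d$, we write
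\[
W(a,M):=a\cdot\nabla_x+(Mv)\cdot\nabla_v ,
\]
so that
\begin{equation}\label{eq:bracket}
[W(a,M),W(b,N)]=W\big([a,b],\ a\cdot\nabla N-b\cdot\nabla M+NM-MN\big).
\end{equation}
For constant matrices $M$ and $N$, we set
\[
K_a:=a(x)\cdot\nabla_v,\qquad S_a:=W(a,-Da),\qquad L_M:=W(0,M),\qquad R_N:=(Nv)\cdot\nabla_x .
\]
All these fields, and their linear combinations, are affine in $v$ with bounded coefficients, hence complete. A \emph{shear} is a field $a(x)=e\cos(2\pi\ell\cdot x+\theta)$ with $\ell\in\Z^d$, $e\in\R^d$ and $e\cdot\ell=0$.

\subsection{Proof of Proposition \ref{prop:Lie}}
By Lemma \ref{lem:rules}(b), it is enough to prove that $\g$ contains every divergence-free field.

\step{Step 1. Impulses.} Let $a\in\C^\infty_\sigma$. After rescaling time, $\Gamma^{a/\tau}_\tau$ is the time-one map of $X'=\tau V$, $V'=\kappa(a(X)-\tau V)$. As $\tau\to0$, it tends to $e^{\kappa K_a}:(x,v)\mapsto(x,v+\kappa a(x))$. Replacing $a$ by its multiples, we get
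\begin{equation}\label{eq:K}
\kappa K_a\in\g,\qquad\forall a\in\C^\infty_\sigma .
\end{equation}

\step{Step 2. Shears.} Let $a$ be a shear. It is invariant under translations along $e$, so \eqref{eq:free} gives
\begin{multline*}
e^{-\kappa K_a/\tau}\circ\Gamma^0_\tau\circ e^{\kappa K_a/\tau}(x,v)\\
=\Big(x+c_\tau v+\frac{\kappa c_\tau}{\tau}a(x),\ e^{-\kappa\tau}v+\frac{\kappa}{\tau}\big(e^{-\kappa\tau}a(x)-a(x+c_\tau v)\big)\Big).
\end{multline*}
As $\tau\to0$, this converges to $(x+\kappa a(x),\,v-\kappa Da(x)v-\kappa^2a(x))$. The limit is the time-one map of $\widehat S_a:=\kappa S_a-\kappa^2K_a$, because $\ell\cdot x$ and $\ell\cdot v$ are constant along the flow of this field. By \eqref{eq:conj}, applied to all multiples of $a$, we have $\widehat S_a\in\g$.

This applies in particular to a constant field $c$, which is a shear with $\ell=0$. Hence $[\widehat S_c,\kappa K_a]=\kappa^2K_{c\cdot\nabla a}\in\g$. Every shear with $\ell\neq0$ has the form $c\cdot\nabla a$ for some shear $a$. Therefore
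\begin{equation}\label{eq:S}
\kappa S_a\in\g\qquad\textrm{for every shear with }\ell\neq0 .
\end{equation}

\step{Step 3. Linear fields in $v$.} Set $\iota:=2\pi i$, $\psi:=e^{\iota(x_1+x_2)}$ and $n:=e_1-e_2$. Consider
\[
a:=e^{\iota x_2}e_1,\qquad b:=e^{\iota x_1}e_2,\qquad c:=\psi^{-1}n .
\]
Their real and imaginary parts are non-constant shears. We write matrices in the plane $(e_1,e_2)$, all other entries being zero. By \eqref{eq:bracket},
\[
[S_a,S_b]=W(-\iota\psi n,\ \iota^2\psi P),\qquad S_c=W(\psi^{-1}n,\ \iota\psi^{-1}Q),
\]
where
\[
P:=\begin{pmatrix}-1&1\\-1&1\end{pmatrix},\qquad Q:=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\]
Since $n\cdot\nabla\psi=0$, a second use of \eqref{eq:bracket} yields
\[
[S_c,[S_a,S_b]]=\iota^3L_{PQ-QP}=-4\iota^3L_{E_{12}+E_{21}} .
\]
By \eqref{eq:S}, the space $\mathcal V:=\{M;\ \kappa^3L_M\in\g\}$ thus contains $E_{12}+E_{21}$.

By Lemma \ref{lem:rules}(d), $\mathcal V$ is invariant under conjugation by $GL_d(\Z)$. For $i\neq j$ and $t\in\Z$,
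\[
(\Id+tE_{ij})M(\Id-tE_{ij})=M+t(E_{ij}M-ME_{ij})-t^2M_{ji}E_{ij}.
\]
If $M\in\mathcal V$, the coefficients of this polynomial belong to $\mathcal V$. The quadratic coefficient gives $E_{12}\in\mathcal V$, and permutation matrices give all the $E_{ij}$ with $i\neq j$. The linear coefficient with $M=E_{ji}$ gives $E_{ii}-E_{jj}$. So $\mathcal V$ contains the space $\mathfrak{sl}_d$ of traceless matrices.

Now $[L_M,L_N]=L_{NM-MN}$, and $\mathfrak{sl}_d$ is spanned by its commutators. By induction, $\kappa^{3j}L_M\in\g$ for all $j\geq1$ and $M\in\mathfrak{sl}_d$. As $I$ is a compact subset of $(0,\infty)$, the functions $\kappa^{3j}$, $j\geq1$, span a dense subspace of $\C^0(I)$. Hence $L_M\in\h$ for all $M\in\mathfrak{sl}_d$, where
\[
\h:=\big\{Y\textrm{ independent of }\kappa;\ \phi(\kappa)Y\in\g\textrm{ for all }\phi\in\C^0(I)\big\}.
\]
The set $\h$ is a closed subspace of $\g$. Lemma \ref{lem:rules}(c) remains true with $\h$ in place of $\g$, since $\phi(\kappa)$ commutes with push-forwards and brackets.

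\step{Step 4. General impulses and general free flights.} For a shear $a$ and $M\in\mathfrak{sl}_d$, we have $[\phi L_M,\kappa K_a]=-\phi\kappa K_{Ma}$. By \eqref{eq:K}, $K_{Ma}\in\h$. Since $d\geq2$, every $\ell$ has a non-zero orthogonal vector $e$, and $Me$ is arbitrary. Thus
\begin{equation}\label{eq:Kall}
(0,e)\,e^{2\pi i\ell\cdot x}\in\h,\qquad\forall e\in\R^d,\ \forall\ell\in\Z^d .
\end{equation}
Next, let $i\neq j$ and $\phi\in\C^0(I)$. The map $G_\tau(x,v):=(x,v+\tau^{-1}\phi E_{ij}v)$ is the time-one map of $\tau^{-1}\phi L_{E_{ij}}$, so $G_\tau^{\pm1}\in\A$. Moreover
\[
G_\tau^{-1}\circ\Gamma^0_\tau\circ G_\tau(x,v)=\Big(x+c_\tau v+\frac{c_\tau}{\tau}\phi E_{ij}v,\ e^{-\kappa\tau}v\Big)\xrightarrow[\tau\to0]{}(x+\phi E_{ij}v,\,v).
\]
By \eqref{eq:conj}, $R_{E_{ij}}\in\h$. Since $[L_{E_{ji}},R_{E_{ij}}]=R_{E_{ii}}$, we obtain
\begin{equation}\label{eq:R}
R_N\in\h\qquad\textrm{for every matrix }N .
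\end{equation}

\step{Step 5. Plane waves.} Let $\xi=(2\pi\ell,\eta)\neq0$, with $\ell\in\Z^d$ and $\eta\in\R^d$. Let $E=(E_x,E_v)\in\R^{2d}$ satisfy $E\cdot\xi=0$. We claim that $Ee^{i\xi\cdot z}\in\h$.

Assume first that $\ell\neq0$. The vectors with $E_v\neq0$ span $\xi^\perp$, so we may suppose $E_v\neq0$. Let $\eta'$ be the component of $\eta$ orthogonal to $E_v$, and set
\[
N:=\frac{E_x\otimes E_v}{|E_v|^2}-\frac{\ell\otimes\eta'}{2\pi|\ell|^2}.
\]
Then $NE_v=E_x$. Using $2\pi\ell\cdot E_x=-\eta\cdot E_v$, we also find $-2\pi N^\top\ell=\eta$. Consequently, the push-forward of $(0,E_v)e^{2\pi i\ell\cdot x}$ by $e^{R_N}:(x,v)\mapsto(x+Nv,v)$ is $Ee^{i\xi\cdot z}$. The claim follows from \eqref{eq:Kall} and \eqref{eq:R}.

Assume now that $\ell=0$, so that $\eta\neq0$ and $\eta\cdot E_v=0$. Choose $\ell'\in\Z^d\setminus\{0\}$ and $e\in\R^d$ with $\eta\cdot e=1$. The vector $E':=E-2\pi(\ell'\cdot E_x)(0,e)$ is orthogonal to $(2\pi\ell',\eta)$, and
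\[
\big[(0,e)e^{-2\pi i\ell'\cdot x},\ E'e^{i(2\pi\ell'\cdot x+\eta\cdot v)}\big]=iEe^{i\eta\cdot v}.
\]
The claim follows from \eqref{eq:Kall} and the first case.

\step{Step 6. Conclusion.} Let $Y$ be a divergence-free field on $\M$, independent of $\kappa$. The de Rham cohomology of $\M$ vanishes in degree $2d-1$, since $2d-1>d$. Hence $Y_i=\sum_j\partial_{z_j}A_{ij}$ for some smooth antisymmetric matrix field $A$. Given a compact set $K$, cut off $A$ outside a neighbourhood of $K$, make it periodic in $v$ with a large period, and truncate its Fourier series. This approximates $Y$ in $\C^k(K)$ by finite sums of fields $i(A_\xi\xi)e^{i\xi\cdot z}$, where $(A_\xi\xi)\cdot\xi=0$ by antisymmetry. By Step 5, $Y\in\h$.

Finally, a divergence-free field $Y^\kappa$ depending continuously on $\kappa$ is a limit of finite sums $\sum_j\phi_j(\kappa)Y^{\kappa_j}$, where $(\phi_j)$ is a partition of unity on $I$. It therefore belongs to $\g$. \qed

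\section{Proof of Theorems \ref{thm:flow} and \ref{thm:main}. Approximate controllability}\label{sec:approx}

\subsection{Proof of Theorem \ref{thm:flow}}\label{sec:proofflow}
By \eqref{eq:free},
\[
\Lambda_T\circ\Theta_1=\Gamma^0_T\circ G,\qquad G:=e^{-c_TR_{\Id}}\circ\Theta_1 .
\]
By \eqref{eq:R} and Proposition \ref{prop:Lie}, $G\in\A$. Let $G_n\to G$ be concatenations of durations $t_n\to0$. For large $n$, the maps $\Gamma^{u_1}_{t_n}\circ\Gamma^0_{T-2t_n}\circ G_n$ are concatenations of duration exactly $T$, and they converge to $\Lambda_T\circ\Theta_1$. We can thus fix a concatenation of duration $T$ such that
\[
\|\Gamma^{a_N}_{\tau_N}\circ\dots\circ\Gamma^{a_1}_{\tau_1}-\Lambda_T\circ\Theta_1\|_{k,K}<\delta/2,\qquad a_N=u_1 .
\]
By continuity of composition, this inequality persists when each factor is replaced by any map in a suitable neighbourhood $\mathcal U_j$ of it.

We now apply Proposition \ref{prop:track} $N$ times. The $j$-th application starts from the state produced by the previous ones, lasts a time $\tau_j$, and gives a flow in $\mathcal U_j$. In the last one we also require $\|u(T)-u_1\|_{\C^k}<\delta/2$. The controls vanish near the junction times, so the pieces form a smooth control and a smooth solution on $[0,T]$. \qed

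\subsection{Proof of Theorem \ref{thm:main}}
From now on $I=\{1\}$. We need a variant of a classical approximation result (see \cite{BG}, and \cite{KPS} for the Hamiltonian case).

\begin{lemma}\label{lem:rearr}
Let $g_0,g_1\in L^q(\M)$ be non-negative, with $|\{g_0>\lambda\}|=|\{g_1>\lambda\}|$ for all $\lambda>0$. Then $g_0$ is a limit in $L^q$ of functions $g_1\circ\Theta_1$, where $\Theta$ is an incompressible isotopy.
\end{lemma}

\begin{proof}
Composition with $\Theta_1$ is an isometry of $L^q$, and incompressible isotopies can be concatenated. So errors simply add up in the following reductions.

Rounding the values of $g_0$ and $g_1$ in the same way, we may assume that they take finitely many non-zero values, on sets of equal finite measure. We approximate these sets by disjoint unions of small cubes of a grid, and discard a few cubes so that corresponding sets contain the same number of them. Then $g_0$ and $g_1$ differ by a permutation of the cubes of a box $[0,1]^d\times[-R,R]^d$. Such a permutation is a product of transpositions of cubes sharing a face. It remains to exchange two such cubes, up to a set of small measure, by an isotopy supported in their union.

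Write this union as $Q\times Q'\ni(y,y')$, where $Q$ is a planar rectangle centred at $0$. Let $\nu$ be a norm on $\R^2$, smooth away from $0$, whose unit ball lies in $Q$ and almost fills it. Away from $0$, the Hamiltonian flow of $\nu^2$ is periodic, with the same period on all orbits, and its half-period map is $y\mapsto-y$. Choose $\vartheta\in\C^\infty_c(0,1)$ and $\chi\in\C_c^\infty(Q')$, both equal to $1$ outside sets of small measure. The field
\[
\chi(y')\,\vartheta(\nu(y)^2)\,\nabla_y^\perp(\nu^2)\cdot\nabla_y
\]
is smooth, divergence-free and supported in $Q\times Q'$. At the half-period, its flow is $(y,y')\mapsto(-y,y')$ outside a set of small measure, as required.
\end{proof}

Assume (i). Each $f(T)$ satisfies \eqref{eq:Liouville}, by \eqref{eq:transport}. This condition passes to the limit, because the decreasing rearrangement is a contraction in $L^q$. Hence (ii) holds.

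Assume (ii). By density, we may suppose that $u_1$ is smooth. The function $g_1:=e^{-dT}f_1\circ\Lambda_T$ has the same distribution function as $f_0$. By Lemma \ref{lem:rearr}, we can choose $\Theta$ so that $\|f_0-g_1\circ\Theta_1\|_{L^q}$ is as small as we wish. Theorem \ref{thm:flow} gives solutions $(f^n,u^n)$ with $u^n(T)\to u_1$ in $H^m$ and $\Phi^n_T\to\Psi:=\Lambda_T\circ\Theta_1$ locally uniformly.

All these maps have Jacobian $e^{-dT}$. If $\phi$ is continuous with compact support, then $\phi\circ\Phi^n_T\to\phi\circ\Psi$ pointwise and with equal $L^q$ norms, hence in $L^q$. By density the same holds for $\phi=f_1$. Using \eqref{eq:transport}, we get
\[
\|f^n(T)-f_1\|_{L^q}=e^{-dT/q}\|e^{dT}f_0-f_1\circ\Phi_T^n\|_{L^q}\longrightarrow e^{dT(1-1/q)}\|f_0-g_1\circ\Theta_1\|_{L^q},
\]
which proves (i). \qed

\section{Proof of Theorem \ref{thm:exact}. Exact control of the fluid}\label{sec:exact}

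If (i) holds, then (ii) holds with $g_s:=\Phi_{sT}$. Let us assume (ii).

\step{Step 1. The isotopy can be taken incompressible.} Cutting off its generator, we may suppose that $g_s$ is the identity outside a fixed compact set. Then $J_s:=\det D(g_s^{-1})$ is positive, and equal to $1$ outside a compact set. Writing $v=(v_1,v')$, we use the triangular map
\[
k_s(x,v):=\Big(x,\ \int_0^{v_1}J_s(x,r,v')\ud r,\ v'\Big).
\]
It is a diffeomorphism of $\M$ with Jacobian $J_s$, it does not change $x$, and $k_0=\id$. So $\Theta_s:=k_s\circ g_s$ is an incompressible isotopy, and $\Sigma:=\Theta_1(\supp f_0)$ is a compact subset of $O\times\R^d$.

\step{Step 2. Gathering the particles.} Let $\Sigma_x$ be the projection of $\Sigma$ on $\T^d$. Choose $R>1$ such that $|v|<R$ on $\Sigma$. Choose $\delta>0$ such that the closed $2\delta$-neighbourhood of $\Sigma_x$ lies in $O$. Fix $\tau\in(0,T)$ with $R\tau<\delta$, and set $T_1:=T-\tau$. Fix $m>d/2+1$, and let $\delta_0$ be given by Proposition \ref{prop:NS} for the time $\tau/2$. We may assume that the ball of radius $\delta_0$ of $H^m$ lies in the unit ball of $L^\infty$.

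The map $\Lambda_{T_1}$ preserves positions and reduces speeds. Theorem \ref{thm:flow}, applied on $[0,T_1]$ with $u_1=0$, therefore gives a solution such that
\[
\|u(T_1)\|_{H^m}<\delta_0/2,\qquad\supp f(T_1)\subset\{\operatorname{dist}(x,\Sigma_x)<\delta,\ |v|<R\}.
\]
Its control vanishes near $T_1$.

\step{Step 3. Stopping the fluid.} Continue this solution for a short time without control. Let $F^\sharp$ be its drag force $j_f-\rho_fu$, which is supported in $O$ for $t$ close to $T_1$. Let $\zeta$ be a smooth function equal to $1$ near $0$ and to $0$ near $1$. For small $\eta\in(0,\tau/2)$, the Navier-Stokes system with force $\zeta((t-T_1)/\eta)F^\sharp$ and datum $u(T_1)$ has a smooth solution $y$ on $[T_1,T_1+\eta]$, with $\|y\|_{H^m}\leq\delta_0$. By uniqueness, $y$ coincides with the uncontrolled continuation near $T_1$.

Starting at time $T_1+\eta$, drive $y$ to zero in time $\tau/2$ by Proposition \ref{prop:NS}, and then keep it at zero. We obtain a smooth Navier-Stokes solution $y$ on $[T_1,T]$, with $|y|\leq1$ and $y(T)=0$. Its force $\widetilde F$ is smooth and supported in $[T_1,T]\times\omega$.

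On $[T_1,T]$, set $u:=y$, and let $f$ solve the kinetic equation with this field. Since $|y|\leq1<R$, the speeds of the particles remain below $R$. Their positions thus remain in the closed $2\delta$-neighbourhood of $\Sigma_x$, a compact subset of $O$. Consequently,
\[
h:=\widetilde F-(j_f-\rho_fy)
\]
is smooth and supported in $[T_1,T]\times\omega$, and it vanishes near $T_1$. The pair $(f,u)$ solves \eqref{eq:VNS} on $[0,T]$ and satisfies (i). \qed

\section{Proof of Proposition \ref{prop:negative}. Lack of exact controllability}\label{sec:negative}

We compare metric entropies, following an idea of Vitushkin and Kolmogorov which was used in fluid control by A. Shirikyan \cite{Shirikyan}.

For an integer $R\geq1$, let $\mathcal F_R$ be the set of final distributions $f(T)$ produced by the fields with $\|u\|_{\C^k([0,T]\times\T^d)}\leq R$. By Gronwall's lemma for the backward characteristics, the map $u\mapsto f(T)$ is Lipschitz on this ball for the uniform norms. For $\eta\in(0,1)$, the ball can be covered by at most $\exp(C_R\eta^{-(d+1)/k})$ sets of uniform diameter $\eta$, see \cite{KT}. So the same is true of $\mathcal F_R$, with another constant $C_R$.

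Since $f_*$ is not constant, there are a unit vector $e\in\R^{2d}$ and a ball of $\M$ on which $e\cdot\nabla f_*\geq c>0$. In this ball, choose disjoint closed cubes $Q_R$, of sides $r_R\leq1$, converging to a point. Let $Y\in\C^\infty_c((-\frac12,\frac12)^{2d})$ be divergence-free and equal to $e$ near $0$. Let $\alpha>0$ be small, and set $\alpha_R:=2^{-R}\alpha$.

Divide $Q_R$ into $N^{2d}$ cubes of side $r:=r_R/N$ and centres $z_j$. In each of them, apply either the identity or the time-one map of $\alpha_Rr^mY((z-z_j)/r)$. By scaling, this last map is within $C\alpha_R$ of the identity in $\C^m$, with $C$ independent of $R$ and $N$, and it sends $z_j$ to $z_j+\alpha_Rr^me$. We obtain $2^{N^{2d}}$ volume-preserving maps. Their compositions with $f_*$ are at mutual distance at least $c\alpha_Rr^m$ in $L^\infty(Q_R)$.

Take $\eta:=c\alpha_Rr^m/2$. As $m(d+1)/k<2d$, we have $2^{N^{2d}}>\exp(C_R\eta^{-(d+1)/k})$ for large $N$. Hence one of these maps, say $\Theta_R$, is such that $f_*\circ\Theta_R$ agrees on $Q_R$ with no element of $\mathcal F_R$.

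Let $\Theta$ be equal to $\Theta_R$ on $Q_R$ for each $R$, and to the identity elsewhere. The series $\sum_R(\Theta_R-\id)$ converges in $\C^m$, so $\Theta$ is a volume-preserving $\C^m$ diffeomorphism within $C\alpha$ of the identity. By construction, $f_*\circ\Theta$ belongs to no $\mathcal F_R$. \qed

\section{Perspectives and comments}\label{sec:comments}

The control of the distribution function obtained here is approximate. Proposition \ref{prop:negative} excludes exact results with a finite loss of derivatives, but it does not cover the case where both the target and the control are $\C^\infty$. We do not know whether exact controllability holds in that class.

Our construction uses many nested limits and gives no useful bound on the size of the control. It would be interesting to estimate the cost of sorting two species in terms of the difference of their relaxation times.

Viscosity plays no role in Sections \ref{sec:ref} to \ref{sec:approx}. Theorems \ref{thm:main} and \ref{thm:flow} therefore also hold, with the same proofs, for the Vlasov-Euler system.

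For applications to aerosols one would like to treat bounded domains with no-slip walls. The main missing ingredient is an analogue of Proposition \ref{prop:reset}. The oscillating controls of \cite{HLZ} are natural candidates, but their interaction with the drag force remains to be analysed.

\begin{appendix}

\section{Review of the Cauchy problem}\label{sec:Cauchy}

\begin{lemma}\label{lem:energy}
Let $m>d/2+1$ be an integer, let $\lambda\in[0,1]$, and let $b(t,x)$ be smooth and divergence-free. There is $C=C(m,d,I,\mu)$ such that the following hold for smooth functions, rapidly decaying in $v$.
\begin{enumerate}
\item[(a)] If $\partial_tg+\lambda v\cdot\nabla_xg+\kappa\div_v[(b-\lambda v)g]=S$, then
\[
|g(t)|_m\leq|g(0)|_m+\int_0^t\big(C(1+\|b\|_{H^m})|g|_m+|S|_m\big).
\]
\item[(b)] If $\partial_tr+b\cdot\nabla r-\lambda\Delta r+\nabla p=S$ and $\div r=0$, then
\[
\|r(t)\|_{H^m}\leq\|r(0)\|_{H^m}+\int_0^t\big(C\|b\|_{H^m}\|r\|_{H^m}+\|S\|_{H^m}\big).
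\]
\item[(c)] $\|\rho_g\|_{H^m}+\|j_g\|_{H^m}\leq C|g|_m$ and $|b\cdot\nabla_vg|_m\leq C\|b\|_{H^m}|g|_{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix $\kappa$, apply $\partial^\alpha$ with $|\alpha|\leq m$, multiply by $\langle v\rangle^{2d+2}\partial^\alpha g$ and integrate. The transport field has bounded divergence, and its action on the weight is at most $C(1+|b|)$ times the weight. The commutators of $\partial^\alpha$ with $v\cdot\nabla_x$ and $v\cdot\nabla_v$ have constant coefficients and order $|\alpha|$. The remaining terms are $\partial^\beta b\cdot\nabla_v\partial^{\alpha-\beta}g$ with $|\beta|\geq1$. For fixed $v$, we estimate the two factors in $H^{m-|\beta|}(\T^d)$ and $H^{|\beta|-1}(\T^d)$. These exponents are non-negative and their sum exceeds $d/2$, so the product is controlled in $L^2(\T^d)$. Integrating in $v$ gives (a).

The proof of (b) is the same, since the pressure drops out and the viscous term has the right sign. Part (c) follows from the product rule and the Cauchy-Schwarz inequality, as $\langle v\rangle^{-d}\in L^2(\R^d)$.
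\end{proof}

These estimates give local existence and uniqueness for \eqref{eq:poly} by the usual iteration, which is bounded at order $m$ and contracting at order $0$ (see \cite[Chapter 2]{Majda}). At order $m+1$, the same product rule gives estimates which are linear in the top norms, with coefficients controlled at order $m$. Higher weights in $v$ are propagated by \eqref{eq:transport}. Consequently, a solution in the sense of Definition \ref{def:solution} can be continued as long as $|f|_m+\|u\|_{H^m}$ stays bounded, for one integer $m>d/2+1$. The case $f=0$ gives the same criterion for the Navier-Stokes system.

\section{Local null-controllability of the Navier-Stokes system}\label{sec:NS}

Results of the following type are classical \cite{CF,FI}. As we need smooth controls in any dimension, we include a proof. It uses the method of G. Lebeau and L. Robbiano \cite{LR}, with a non-linear iteration in the spirit of \cite{LTT}.

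\begin{proposition}\label{prop:NS}
Let $m>d/2+1$ be an integer and let $\tau>0$. There is $\delta_0>0$ with the following property. For every $y_0\in\C^\infty_\sigma$ with $\|y_0\|_{H^m}\leq\delta_0$, there is a smooth solution on $[0,\infty)\times\T^d$ of
\[
\partial_ty+y\cdot\nabla y-\Delta y+\nabla p=h,\qquad\div y=0,\qquad y(0)=y_0,
\]
such that $|y|\leq1$, $y=0$ for $t\geq\tau$, and $h$ is smooth with compact support in $(0,\tau]\times\omega$.
\end{proposition}

\begin{proof}
We may assume $\tau\leq1$. Fix $\chi\in\C^\infty_c(\omega)$, non-negative and not identically zero. For $N\geq1$, let $\mathcal E_N$ be the space of divergence-free trigonometric polynomials with frequencies $2\pi|\ell|\leq N$, and let $\Pi_N$ be the orthogonal projector on it. The spectral inequality of \cite{LR,JL}, applied to each component, reads
\[
\|\phi\|^2_{L^2}\leq Ce^{CN}\int_{\T^d}\chi|\phi|^2\ud x,\qquad\forall\phi\in\mathcal E_N .
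\]
So the operator $Q_N:=\Pi_N\chi$ is invertible on $\mathcal E_N$, with $\|Q_N^{-1}\|\leq Ce^{CN}$.

\step{Step 1. One interval.} Let $\zeta$ be smooth, equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. On an interval $[0,\theta]$ with $\theta\leq1$, we use the control
\[
h(t):=\theta^{-1}\zeta'(t/\theta)\,\chi\,Q_N^{-1}\Pi_Ne^{t\Delta}y_0 .
\]
Set $\delta:=\|y_0\|_{H^m}$. The solution $\tilde y$ of the Stokes system with this force and datum $y_0$ satisfies $\|\tilde y\|_{H^m}\leq Ce^{CN}\delta$ and $\Pi_N\tilde y(t)=\zeta(t/\theta)\Pi_Ne^{t\Delta}y_0$. On $[\theta/2,\theta]$ it evolves freely and has only frequencies above $N$. Hence $\|\tilde y(\theta)\|_{H^m}\leq Ce^{CN-N^2\theta/2}\delta$.

The bilinear map $(y,y')\mapsto\int_0^te^{(t-s)\Delta}\PP\div(y\otimes y')\ud s$ is bounded on $\C^0([0,\theta];H^m)$, uniformly in $\theta\leq1$. The contraction principle then gives a constant $C_1\geq1$, independent of $N$ and $\theta$, with the following property. If $\delta\leq e^{-2C_1N}$, the Navier-Stokes solution $y$ exists on $[0,\theta]$, and
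\[
\|y(t)\|_{L^\infty}+\|y(t)\|_{H^m}\leq e^{C_1N}\delta,\qquad\|y(\theta)\|_{H^m}\leq e^{C_1N}\big(e^{-N^2\theta/2}\delta+\delta^2\big).
\]
Enlarging $C_1$ if necessary, each space-time derivative of $h$ is bounded by $e^{C_1N}\delta$ times a polynomial in $N$ and $1/\theta$.

\step{Step 2. Iteration.} Apply Step 1 on consecutive intervals, with
\[
\theta_n:=\frac\tau3\Big(\frac23\Big)^n,\qquad N_n:=\frac{36C_1}{\tau}\Big(\frac32\Big)^n,\qquad n\geq0 .
\]
Then $\sum\theta_n=\tau$ and $N_n^2\theta_n/2=6C_1N_n$. Set $\delta_0:=e^{-6C_1N_0}$. If the $H^m$ norm of $y$ is at most $e^{-6C_1N_n}$ at the start of the $n$-th interval, then at its end it is at most
\[
2e^{-11C_1N_n}\leq e^{-6C_1N_{n+1}} .
\]
So the iteration can be continued indefinitely, $|y|\leq1$, and $y(t)\to0$ in $H^m$ as $t\to\tau$. All the derivatives of $h$ tend to zero as $t\to\tau$, so $h$ extends smoothly by zero. By the continuation criterion, $y$ is smooth across $t=\tau$, and it vanishes afterwards.
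\end{proof}

\end{appendix}

\end{document}
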